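\documentclass[reqno,oneside,letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}

\title{Continuous Fair Division of Goods and Bads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bogomolnaia, Moulin, Sandomirskiy and Yanovskaya showed that no rule for dividing bads among four or more agents with additive utilities is efficient, envy-free and continuous. We settle the remaining case of three agents. If every bad is costly to every agent, such a rule exists. It assigns the chores through second-price auctions, with the bids weighted so that all agents earn the same amount. The rule extends to unequal entitlements and to an open dense set of problems mixing goods and bads, and it is the competitive rule when all items are goods. However, if a bad may be harmless to some agent, no such rule exists for three agents.
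\end{abstract}

\maketitle

\section{Introduction}

A procedure for sharing chores should waste no effort, and should leave no agent wishing for another's assignment. Since agents know their own costs only roughly, it should also respond to a small change in the reported costs with a small change in welfare. For goods with additive utilities, one classical rule has all three properties. For bads, \citet{BMSY17,BMSY19} proved that the three are incompatible once there are four agents, while for two agents they are easily reconciled. To our knowledge, the case of three agents has remained open. We resolve it here.

\subsection{Division Rules Used in Practice}
Implemented division procedures, such as Adjusted Winner \citep{BT96} and those on the Spliddit platform \citep{GP14}, ask each participant for one number per item and treat utility as additive. Two rules dominate this setting.

The \emph{competitive rule} gives the agents equal budgets and selects a market equilibrium \citep{Varian74}. When the items are bads, the prices and budgets are negative: each agent is paid for the chores she performs, and must earn a prescribed amount. A competitive allocation is efficient, and it is envy-free in the sense of \citet{Foley67}.

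The \emph{egalitarian rule} of \citet{PS78} selects an efficient allocation at which every agent is indifferent between her own bundle and a common fraction of the total. For bads it is continuous. It is envy-free for two agents, but not for three.

\subsection{Intuition from the Division of Goods}
Competitive allocations of goods maximize the product of utilities \citep{EG59}. The competitive utility profile is therefore unique, and it moves continuously with the data. One might expect bads to behave in the same way. \citet{BMSY17,BMSY19} show that they do not, in three increasingly strong senses:
\begin{enumerate}
\item There may be many competitive utility profiles, and no selection from them is continuous;
\item With three or more agents, even the set of all efficient and envy-free utility profiles may be disconnected;
\item With four or more agents and at least two bads, no single-valued rule is efficient, envy-free and continuous.\footnote{The last two statements are Lemma 5 and Proposition 3 in the arXiv version of \citet{BMSY17}.}
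\end{enumerate}
The third statement is derived from the disconnectedness in the second. Since that disconnectedness is already present with three agents, it is natural to expect the impossibility to be present as well.

\subsection{Comparison of our Rule to the Competitive Rule}
A competitive allocation of bads can be described as follows. Each agent's costs are multiplied by a weight, each chore goes to the lowest weighted bidder, and the winner is paid \emph{her own} bid. The weights are chosen to equalize earnings. Multiplicity arises because a higher weight has two opposite effects on an agent's earnings: she wins fewer chores, but she is paid more for those she keeps.

We remove the second effect by paying the winner \emph{the best rival} bid, as in \citet{Vickrey61}. For goods we retain the winner's own bid. We call the result an \emph{auction equilibrium}. Our findings are these:
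\begin{enumerate}
\item With three agents, an auction equilibrium exists whenever each agent either likes some item or strictly dislikes all of them (Theorem \ref{thm:exist}). Items may be good for one agent and bad for another, and entitlements may be unequal;

\item Every auction equilibrium is efficient and envy-free (Theorem \ref{thm:welfare}). This holds although the allocation need not be competitive (Example \ref{ex:three});

\item With three agents, the equilibrium utility profile is unique and continuous (Theorem \ref{thm:main}). This is our main result. It also covers any number of agents who fall into three types (Corollary \ref{cor:types});

\item If a chore may cost some agent exactly nothing, then no efficient and envy-free rule is continuous, even for three agents (Theorem \ref{thm:imposs}). On the domain of \citet{BMSY17,BMSY19}, which admits zero costs, their impossibility theorem therefore extends to three agents. By our main result, zero costs are the only reason that it does;

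\item Consequently, for at least two bads, an efficient, envy-free and continuous rule exists if and only if there are at most three agents when all costs are positive, and if and only if there are at most two agents when costs may vanish (Corollary \ref{cor:class}).
\end{enumerate}

\subsection{Comparison with Other Approaches}
Our construction draws on three familiar ideas.

\subsubsection{Welfare Weights}
Searching for an equilibrium in the space of welfare weights goes back to \citet{Negishi60}, and \citet{Varian74} obtains efficient envy-free allocations from a fixed point on the efficient frontier. Our existence proof is of this kind. Such arguments do not by themselves single out a point, so they do not yield a continuous rule.

\subsubsection{Pacing Equilibrium}
Markets for goods in which each bidder scales all of her bids by one multiplier are studied under the name of pacing. Equilibrium is essentially unique under first prices \citep{first22}, but not under second prices \citep{second22}. For bads among three agents, we find that the roles of the two auction formats are reversed.

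\subsubsection{Gross Substitutes}
The classical proof of uniqueness under gross substitutes compares two equilibria at the commodity whose relative price has risen most \citep{ABH59}. That proof needs a fixed target, namely zero excess demand. Our target is the common level of earnings, which is endogenous and scales with the weights. We must therefore examine the agents with the largest and the smallest relative change \emph{at the same scale}. With three agents, holding the weight of the middle agent fixed accomplishes this. With four agents, no normalization need do so (Example \ref{ex:four}).

\subsection{Structure of the Paper}
Section \ref{sec:model} sets out the model and defines auction equilibrium. Existence is treated in Section \ref{sec:exist}, welfare in Section \ref{sec:welfare}, and uniqueness and continuity in Section \ref{sec:unique}. Section \ref{sec:limits} shows that neither a fourth agent nor a harmless bad can be accommodated by any rule. Section \ref{sec:conclude} concludes. Appendix \ref{app:bound} proves a bound on the equilibrium weights, and Appendix \ref{app:examples} contains the calculations for the examples.

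\section{Division Problem with Goods and Bads}\label{sec:model}

In this section, we describe division problems and division rules, and then introduce our equilibrium notion. For $x\in\R$, we write $x^{+}=\max\{x,0\}$ and $x^{-}=\max\{-x,0\}$.

\begin{definition}\label{def:problem}
Fix a set $N=\{1,\dots,n\}$ of $n\ge 2$ agents and a set $A$ of $m\ge1$ divisible items, with one unit of each item. A \emph{division problem} is a pair $(u,\theta)$ such that
\begin{enumerate}[(i)]
\item $u\in\R^{N\times A}$, where $u_{ia}$ is the utility of item $a$ to agent $i$;
\item $\theta\in\R^{N}_{>0}$ satisfies $\sum_{i}\theta_i=1$, where $\theta_i$ is the \emph{entitlement} of agent $i$.
\end{enumerate}
An \emph{allocation} is a matrix $z\in\R_{\ge0}^{N\times A}$ with $\sum_i z_{ia}=1$ for all $a\in A$. It gives agent $i$ the utility $U_i(z)=u_i\cdot z_i$. The allocation $z$ is \emph{efficient} if no allocation $z'$ has $U(z')\ge U(z)$ and $U(z')\ne U(z)$. It is \emph{envy-free} if
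\[
\frac{u_i\cdot z_i}{\theta_i}\ \ge\ \frac{u_i\cdot z_j}{\theta_j}\qquad\text{for all } i,j\in N.
\]
\end{definition}

There is no free disposal. With equal entitlements, envy-freeness has its usual meaning. We use three sets of utility matrices:
\begin{align*}
\cU&=\{u:\ \max\nolimits_{a}u_{ia}\ne0\text{ for all } i\},\\
\cB&=\{u:\ u_{ia}<0\text{ for all } i,a\},\\
\cB_0&=\{u:\ u_{ia}\le0\text{ for all } i,a,\text{ and } u_i\ne0\text{ for all } i\}.
\end{align*}
The set $\cU$ is open and dense in $\R^{N\times A}$. It contains the set $\cB$ of \emph{costly bads}, and every matrix of goods without a zero row. The set $\cB_0$ allows a bad to be \emph{harmless} to some agents.

\begin{definition}\label{def:rule}
A \emph{rule} on a set $\cD$ of division problems is a function $F:\cD\to\R^N$. It is \emph{efficient and envy-free} if, for every $(u,\theta)\in\cD$, we have $F(u,\theta)=U(z)$ for some efficient and envy-free allocation $z$. It is \emph{continuous} if $F$ is a continuous function.
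\end{definition}

As in \citet{BMSY17}, continuity is required of the utility profile rather than of the allocation.

Given \emph{weights} $\lambda\in\R^N_{>0}$, we call $\lambda_iu_{ia}$ the \emph{bid} of agent $i$ for item $a$. An allocation $z$ is \emph{supported} by $\lambda$ if every item goes to its highest bidders, that is,
\[
z_{ia}>0\ \Longrightarrow\ \lambda_iu_{ia}=\max_{k\in N}\lambda_ku_{ka}.
\]
Equivalently, $z$ maximizes $\sum_i\lambda_iU_i(z)$. The \emph{price} of item $a$ for agent $i$, and the \emph{credit} of agent $i$, are
\begin{align}
\pi_{ia}(\lambda)&=\lambda_iu_{ia}^{+}-\min_{k\ne i}\lambda_ku_{ka}^{-},\label{eq:price}\\
g_i(\lambda)&=\Big(\min_{a\in A}\big(-\lambda_iu_{ia}-\max_{k\ne i}\lambda_k|u_{ka}|\big)\Big)^{+}.\label{eq:credit}
\end{align}
The \emph{account} of agent $i$ is
\[
V_i(\lambda,z)=\sum_{a\in A}z_{ia}\pi_{ia}(\lambda)+g_i(\lambda).
\]
It is jointly continuous in $(u,\lambda,z)$ and homogeneous of degree one in $\lambda$.

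\begin{definition}\label{def:eq}
An \emph{auction equilibrium} of the problem $(u,\theta)$ is a pair $(\lambda,z)$, with $\lambda\in\R^N_{>0}$ and $z$ an allocation, such that:
\begin{enumerate}
\item $z$ is supported by $\lambda$;
\item $V_i(\lambda,z)/\theta_i$ takes the same value for all $i\in N$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:features}
The definition has three main features:
\begin{enumerate}
\item If $g_i(\lambda)>0$, then $u_{ia}<0$ and $\lambda_iu_{ia}<\lambda_ku_{ka}$ for all $a$ and all $k\ne i$. Thus an agent with a positive credit dislikes every item, and receives nothing at any supported allocation. The credit only serves to balance the account of such an agent when the other accounts are positive;
\item If $u\in\cB$, then $\pi_{ia}(\lambda)=-\min_{k\ne i}\lambda_k|u_{ka}|$, so each chore is sold in a second-price procurement auction. An agent who performs a chore has a negative account. Hence all equilibrium accounts are negative and all credits vanish. Equilibrium then says that second-price earnings are proportional to entitlements;
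\item If $u\ge0$, then $V_i(\lambda,z)=\lambda_iU_i(z)$. If $u$ also has no zero row, an auction equilibrium is a competitive equilibrium with prices $\max_k\lambda_ku_{ka}$ and budgets proportional to $\theta$.
\end{enumerate}
\end{remark}

\subsection{Existence of Auction Equilibrium}\label{sec:exist}
The existence proof has three steps:
\begin{enumerate}
\item We show that very unequal weights always leave a highly weighted agent with a larger normalized account than some other agent;
\item We apply Kakutani's theorem on a truncated simplex of weights;
\item We use the first step to show that the truncation does not bind.
\end{enumerate}
For $u\in\cU$, define
\begin{equation}\label{eq:K}
M=\max_{i,a}|u_{ia}|,\qquad \delta=\min_i\big|\max_a u_{ia}\big|,\qquad \tau=\min_i\theta_i,\qquad K=\frac{4mM}{\delta\tau}.
\end{equation}
Then $K\ge4$, and $K$ is continuous in $(u,\theta)$. Write $W_i(\lambda,z)=V_i(\lambda,z)/\theta_i$. The first step is the following lemma, which is proved in Appendix \ref{app:bound}.

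\begin{lemma}\label{lem:bound}
Let $n=3$ and $u\in\cU$, and let $z$ be supported by $\lambda$. If $\max_j\lambda_j\ge K^2\min_j\lambda_j$, then there is an agent $i$ with $\lambda_i>\min_j\lambda_j$ and $W_i(\lambda,z)>\min_jW_j(\lambda,z)$.
\end{lemma}

\begin{theorem}\label{thm:exist}
Let $n=3$ and $u\in\cU$. Then $(u,\theta)$ has an auction equilibrium. Moreover, every auction equilibrium $(\lambda,z)$ satisfies $\max_j\lambda_j<K^2\min_j\lambda_j$.
\end{theorem}

\begin{proof}
At an equilibrium all the $W_j$ are equal, so the second statement follows from Lemma \ref{lem:bound}.

For existence, put $\varepsilon=1/(3K^2)$ and
\[
\Delta=\Big\{\lambda\in\R^3:\ \sum\nolimits_j\lambda_j=1,\ \lambda_j\ge\varepsilon\text{ for all } j\Big\}.
\]
Let $Z$ be the set of allocations. To each $(\lambda,z)\in\Delta\times Z$, associate the set of pairs $(\lambda',z')\in\Delta\times Z$ such that $\lambda'$ minimizes $\sum_j\lambda'_jW_j(\lambda,z)$ over $\Delta$ and $z'$ is supported by $\lambda$. This correspondence has nonempty convex values and a closed graph. By the theorem of \citet{Kakutani41}, it has a fixed point $(\lambda,z)$. There $z$ is supported by $\lambda$, and
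\begin{equation}\label{eq:fixed}
\lambda_i>\varepsilon\ \Longrightarrow\ W_i(\lambda,z)=\min_jW_j(\lambda,z).
\end{equation}
Suppose $\min_j\lambda_j=\varepsilon$. Then $\max_j\lambda_j\ge1/3=K^2\varepsilon$, and Lemma \ref{lem:bound} produces an agent who violates \eqref{eq:fixed}. So all weights exceed $\varepsilon$, and \eqref{eq:fixed} shows that all the $W_j$ are equal.
\end{proof}

The next example contrasts auction equilibrium with competitive equilibrium.

\begin{example}\label{ex:three}
Three agents with equal entitlements share two chores $a$ and $b$. Their costs are
\[
-u_1=(\tfrac18,1),\qquad -u_2=(\tfrac14,1),\qquad -u_3=(4,1).
\]
At the weights $\lambda=(1,1,1)$, agent $1$ wins chore $a$ and is paid $\frac14$ for it, while all three agents tie for chore $b$. The allocation
\[
z_1=(1,\tfrac16),\qquad z_2=z_3=(0,\tfrac5{12})
\]
gives each agent earnings of $\frac5{12}$, so $(\lambda,z)$ is an auction equilibrium.

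\begin{claim}\label{claim:ex1}
The allocation $z$ is not competitive. There are at least three competitive utility profiles, and the set of efficient and envy-free utility profiles is disconnected.
\end{claim}

Claim \ref{claim:ex1} is verified in Appendix \ref{app:examples}. Both of the phenomena that obstruct continuity with four agents are thus present in this example.
\end{example}

\subsection{Welfare Theorem for Auction Equilibrium}\label{sec:welfare}
Envy-freeness does not require a chore to be priced at the winner's own bid. It is enough that the price lie between her bid and the best rival bid. The next result holds for any number of agents.

\begin{theorem}\label{thm:welfare}
If $(\lambda,z)$ is an auction equilibrium, then $z$ is efficient and envy-free.
\end{theorem}

\begin{proof}
The allocation maximizes a weighted sum of utilities with positive weights, so it is efficient.

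\begin{claim}\label{claim:between}
If $z_{ja}>0$ and $i\ne j$, then $\lambda_ju_{ja}\ge\pi_{ja}(\lambda)\ge\lambda_iu_{ia}$.
\end{claim}
\begin{proof}
Put $f=\lambda_ju_{ja}$ and $s=\max_{k\ne j}\lambda_ku_{ka}$. Then $f\ge s$ and $\pi_{ja}(\lambda)=f^{+}-s^{-}$. Hence
\[
f=f^{+}-f^{-}\ \ge\ f^{+}-s^{-}\ \ge\ s^{+}-s^{-}=s\ \ge\ \lambda_iu_{ia}.\qedhere
\]
\end{proof}

Fix $i\ne j$. If $g_i(\lambda)>0$, then agent $i$ dislikes every item and receives nothing, so she envies no one. If $g_i(\lambda)=0$, then Claim \ref{claim:between} and $g_j(\lambda)\ge0$ give
\[
\frac{\lambda_i\,u_i\cdot z_i}{\theta_i}\ \ge\ \frac{V_i(\lambda,z)}{\theta_i}\ =\ \frac{V_j(\lambda,z)}{\theta_j}\ \ge\ \frac{\lambda_i\,u_i\cdot z_j}{\theta_j}.
\]
So agent $i$ does not envy agent $j$.
\end{proof}

\subsection{Uniqueness and Continuity}\label{sec:unique}
We now state and prove the main result.

\begin{theorem}\label{thm:main}
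Let $n=3$. For every problem $(u,\theta)$ with $u\in\cU$, all auction equilibria give the same utility profile $F(u,\theta)$. The rule $F$ is efficient, envy-free and continuous on the set of these problems. Moreover, every allocation with utility profile $F(u,\theta)$ is envy-free.
\end{theorem}

\begin{proof}
We first show that an agent's account depends on a supported allocation only through her own utility. Define
\[
R_i(\lambda)=\sum_{a\in A}\Big(\min_{k\ne i}\lambda_ku_{ka}^{-}-\lambda_iu_{ia}^{-}\Big)^{+}.
\]

\begin{claim}\label{claim:identity}
If $z$ is supported by $\lambda$, then $V_i(\lambda,z)=\lambda_iU_i(z)-R_i(\lambda)+g_i(\lambda)$.
\end{claim}
\begin{proof}
Fix $a$, and put $f=\lambda_iu_{ia}$ and $s=\max_{k\ne i}\lambda_ku_{ka}$. Then $f-\pi_{ia}(\lambda)=s^{-}-f^{-}$. If this number is positive, then $f>s$ and $z_{ia}=1$. If it is negative, then $f<s$ and $z_{ia}=0$. In all cases, $z_{ia}(f-\pi_{ia}(\lambda))=(s^{-}-f^{-})^{+}$. Summing over $a$ gives the claim.
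\end{proof}

The next claim is the monotonicity property that first prices for bads lack.

\begin{claim}\label{claim:mono}
Let $z$ be supported by $\lambda$ and $z'$ by $\lambda'$. Write $U,V$ and $U',V'$ for the corresponding utilities and accounts. Fix an agent $i$, and suppose that $\lambda'_k\le\lambda_k$ for all $k\ne i$.
\begin{enumerate}[(i)]
\item If $\lambda'_i>\lambda_i$, then $U'_i\ge U_i$ and $V'_i\ge V_i$. If in addition $V'_i=V_i$, then $U'_i=U_i$.
\item If $\lambda'_i=\lambda_i$, then $V'_i-V_i\ge\lambda_i(U'_i-U_i)$.
\end{enumerate}
\end{claim}
\begin{proof}
In both cases $g_i(\lambda')\ge g_i(\lambda)$. This is clear if $g_i(\lambda)=0$. Otherwise $u_{ia}<0$ for all $a$, and every term under the minimum in \eqref{eq:credit} weakly increases.

If $\lambda'_i=\lambda_i$, then $R_i(\lambda')\le R_i(\lambda)$, so (ii) follows from Claim \ref{claim:identity}.

Suppose $\lambda'_i>\lambda_i$. By \eqref{eq:price}, $\pi_{ia}(\lambda')\ge\pi_{ia}(\lambda)$ for all $a$. Therefore
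\begin{equation}\label{eq:diff}
V'_i-V_i\ \ge\ \sum_{a}(z'_{ia}-z_{ia})\,\pi_{ia}(\lambda),
\qquad
U'_i-U_i=\sum_a(z'_{ia}-z_{ia})\,u_{ia}.
\end{equation}
Fix $a$ and put $v=\max_{k\ne i}u_{ka}$. There are four possibilities:
\begin{itemize}
\item $u_{ia}>0$ and $v>0$. Then $\pi_{ia}(\lambda)>0$. If $z_{ia}>0$, then $\lambda'_iu_{ia}>\lambda_iu_{ia}\ge\lambda_ku_{ka}^{+}\ge\lambda'_ku_{ka}$ for all $k\ne i$, so $z'_{ia}=1$. Hence $z'_{ia}\ge z_{ia}$;
\item $u_{ia}<0$ and $v<0$. Then $\pi_{ia}(\lambda)<0$. If $z'_{ia}>0$, then $\lambda_i|u_{ia}|<\lambda'_i|u_{ia}|\le\lambda'_k|u_{ka}|\le\lambda_k|u_{ka}|$ for all $k\ne i$, so $z_{ia}=1$. Hence $z'_{ia}\le z_{ia}$;
\item $u_{ia}=v=0$. Then $\pi_{ia}(\lambda)=0$;
\item $u_{ia}$ and $v$ have different signs in $\{-,0,+\}$. Then agent $i$ is the unique highest bidder at all positive weights, or is outbid at all positive weights. Hence $z'_{ia}=z_{ia}$.
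\end{itemize}
In each case, the terms for item $a$ in the two sums in \eqref{eq:diff} are either both positive or both zero. This proves (i).
\end{proof}

\noindent\textbf{Uniqueness.} Let $(\lambda,z)$ and $(\lambda',z')$ be auction equilibria, with $V_i=c\theta_i$ and $V'_i=c'\theta_i$ for all $i$. Both allocations are efficient. Put $r_i=\lambda'_i/\lambda_i$, and label the agents so that $r_1\ge r_2\ge r_3$. Multiplying $\lambda'$ by a positive constant preserves equilibrium, so we may assume that $r_2=1$.

Suppose first that $r_1>1>r_3$. Claim \ref{claim:mono}(i) for agent $1$ gives $c'\ge c$. The same statement for agent $3$, with the two equilibria interchanged, gives $c\ge c'$. So $c=c'$, and the equality case of the claim gives $U'_1=U_1$ and $U'_3=U_3$. As both allocations are efficient, $U'_2=U_2$.

Otherwise, at least two of the ratios equal $1$. Interchanging the equilibria replaces the ratios by their reciprocals. After relabeling, we may therefore assume that $r_1=r_2=1\ge r_3$, and that $c'\le c$ if $r_3=1$. If $r_3<1$, then Claim \ref{claim:mono}(i) for agent $3$, with the equilibria interchanged, gives $c'\le c$ and $U'_3\le U_3$. For every agent $i$ with $r_i=1$, Claim \ref{claim:mono}(ii) now gives
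\[
\lambda_i(U'_i-U_i)\le\theta_i(c'-c)\le0.
\]
Thus $U'\le U$. Since $z'$ is efficient, $U'=U$.

By Theorems \ref{thm:exist} and \ref{thm:welfare}, $F$ is well defined, efficient and envy-free.

\medskip
\noindent\textbf{Continuity.} Let $(u^t,\theta^t)\to(u,\theta)$, where all $u^t$ and $u$ lie in $\cU$. Choose an auction equilibrium $(\lambda^t,z^t)$ of each $(u^t,\theta^t)$ with $\sum_j\lambda^t_j=1$. The constants \eqref{eq:K} of these problems converge, so by Theorem \ref{thm:exist} the weights $\lambda^t_j$ are bounded away from zero. Every subsequence therefore has a further subsequence converging to some $(\lambda,z)$ with $\lambda\in\R^3_{>0}$.

The support condition can be written as $z_{ia}(\max_k\lambda_ku_{ka}-\lambda_iu_{ia})=0$. So both conditions of Definition \ref{def:eq} are equations between continuous functions, and $(\lambda,z)$ is an auction equilibrium of $(u,\theta)$. Along this further subsequence,
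\[
F_i(u^t,\theta^t)=u^t_i\cdot z^t_i\ \longrightarrow\ u_i\cdot z_i=F_i(u,\theta).
\]
Hence the whole sequence $F(u^t,\theta^t)$ converges to $F(u,\theta)$.

\medskip
Finally, let $(\lambda,z)$ be an equilibrium and let $\hat z$ be an allocation with $U(\hat z)=U(z)$. Then $\hat z$ also maximizes $\sum_i\lambda_iU_i$, so it is supported by $\lambda$. By Claim \ref{claim:identity}, it gives the same accounts as $z$. So $(\lambda,\hat z)$ is an equilibrium, and $\hat z$ is envy-free.
\end{proof}

\begin{remark}
The rule $F$ does not depend on the names of the agents or of the items. It also does not depend on the units of utility, since multiplying $u_i$ by $\alpha>0$ and dividing $\lambda_i$ by $\alpha$ leaves every bid, price and credit unchanged.
\end{remark}

Because Theorem \ref{thm:main} allows unequal entitlements, what matters is the number of types rather than the number of agents.

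\begin{corollary}\label{cor:types}
Fix a partition of any finite set of equally entitled agents into three nonempty groups. On the set of matrices in $\cU$ for which the members of each group have the same utilities, there is an efficient, envy-free and continuous rule.
\end{corollary}

\begin{proof}
Let group $i$ have $n_i$ members. Treat it as one agent with entitlement $n_i/(n_1+n_2+n_3)$, take an auction equilibrium allocation $z$, and give each member the bundle $z_i/n_i$. Envy-freeness among the groups is then envy-freeness among the individuals. A Pareto improvement for the individuals would add up to one for the groups. Each member of group $i$ obtains the utility $F_i/n_i$, which is continuous.
\end{proof}

\section{Division Problem with Four Agents or a Harmless Bad}\label{sec:limits}

Theorem \ref{thm:main} assumes that there are three agents, and it excludes an agent whose best item is worth exactly zero. In this section, we show that neither restriction can be dropped, for any rule. Entitlements are equal throughout.

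Part (i) of the next theorem is the impossibility theorem of \citet{BMSY17,BMSY19}. We include a short version of their connectedness argument, both to make clear that only costly bads are needed and because the same lemma yields part (ii).

\begin{theorem}\label{thm:imposs}
Let $m\ge2$.
\begin{enumerate}[(i)]
\item If $n\ge4$, no rule on $\cB$ is efficient, envy-free and continuous.
\item If $n\ge3$, no rule on $\cB_0$ is efficient, envy-free and continuous.
\end{enumerate}
\end{theorem}

It suffices to treat two bads, $a$ and $b$. Indeed, splitting $b$ into $m-1$ equal parts changes neither the efficient nor the envy-free utility profiles, so a rule for $m$ bads induces one for two. For $u\in\cB$, put $\rho_i=u_{ia}/u_{ib}$ and
\[
D_i(z)=U_i(z)/u_{ib}=\rho_iz_{ia}+z_{ib}.
\]
Thus $D_i$ is the cost to agent $i$, measured in units of chore $b$. Let
\[
\cR=\{u\in\cB:\ \rho_1<\rho_2<1/n,\text{ and }\rho_i>\rho_2\text{ for all } i\ge3\}.
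\]

\begin{lemma}\label{lem:gap}
Let $n\ge3$ and $u\in\cR$, and let $z$ be efficient and envy-free. Then exactly one of the following holds:
\begin{enumerate}[(I)]
\item $z_{1b}>0$, $z_{1a}=1$ and $D_2(z)>1/n$;
\item $z_{1b}=0$ and $D_2(z)\le\rho_2<1/n$.
\end{enumerate}
If $F$ is an efficient, envy-free and continuous rule on $\cB$, then \textup{(I)} holds for every $u\in\cR$ and every efficient and envy-free allocation $z$ with $U(z)=F(u)$.
\end{lemma}

\begin{proof}
If $z_{1b}=0$, then the fact that agent $2$ does not envy agent $1$ gives $D_2(z)\le\rho_2z_{1a}\le\rho_2$.

Suppose $z_{1b}>0$. If $z_{ka}>0$ for some $k\ne1$, choose $\sigma$ with $\rho_1<\sigma<\rho_k$. Moving a small amount $t$ of chore $a$ from agent $k$ to agent $1$, and an amount $\sigma t$ of chore $b$ in the other direction, benefits both agents. This contradicts efficiency, so $z_{1a}=1$. The other agents perform only chore $b$, and by envy-freeness they perform a common amount $y$. Agent $1$ does not envy them, so $\rho_1+1-(n-1)y\le y$. Hence $D_2(z)=y\ge(1+\rho_1)/n>1/n$.

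Now let $F$ be as in the statement. The function $u\mapsto F_2(u)/u_{2b}$ is continuous on $\cR$ and never equals $1/n$. The set $\cR$ is connected, because it is convex in the coordinates $(\rho_i,u_{ib})_{i\in N}$. So the same alternative holds throughout $\cR$. Choose $u\in\cR$ with $\rho_i<1/n$ for all $i$. Under (II), some agent $k\ne1$ would perform at least $1/(n-1)$ of chore $b$, while the bundle of agent $1$ would cost her at most $\rho_k<1/n$. She would envy agent $1$. So (I) holds at this $u$, and hence on all of $\cR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:imposs}]
(i) Suppose $F$ is such a rule. Choose $u\in\cB$ with
\[
\rho_1<\rho_2<1/n,\qquad \rho_i=1\ \text{ for } 2<i<n-1,\qquad n<\rho_{n-1}<\rho_n,
\]
and let $z$ be an efficient and envy-free allocation with $U(z)=F(u)$. Lemma \ref{lem:gap} gives $z_{1a}=1$. We may also apply the lemma with the two chores interchanged, and with agents $n$ and $n-1$ in the roles of agents $1$ and $2$. This gives $z_{na}>0$, a contradiction.

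(ii) Suppose $F$ is such a rule. Its restriction to $\cB$ satisfies the hypothesis of Lemma \ref{lem:gap}. Fix $0<\rho_1<\rho_2<1/n$, and for $\varepsilon\in[0,1]$ define $u^\varepsilon\in\cB_0$ by
\[
-u^\varepsilon_1=(\rho_1,1),\quad -u^\varepsilon_2=(\rho_2,1),\quad -u^\varepsilon_i=(1,1)\ \text{ for } 2<i<n,\quad -u^\varepsilon_n=(1,\varepsilon).
\]
For $\varepsilon>0$ we have $u^\varepsilon\in\cR$, so $-F_2(u^\varepsilon)>1/n$. At $\varepsilon=0$, chore $b$ is harmless to agent $n$ and costly to agent $1$, so efficiency forces $z_{1b}=0$. Since agent $2$ does not envy agent $1$, we have $-F_2(u^0)\le\rho_2<1/n$. So $F$ is discontinuous at $u^0$.
\end{proof}

Together, Theorems \ref{thm:main} and \ref{thm:imposs} determine exactly when the three requirements are compatible for bads.

\begin{corollary}\label{cor:class}
Let $m\ge2$. An efficient, envy-free and continuous rule exists on $\cB$ if and only if $n\le3$. It exists on $\cB_0$ if and only if $n\le2$.
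\end{corollary}

\begin{proof}
Only the existence of a rule on $\cB_0$ for $n=2$ remains to be shown. We recall why the egalitarian rule serves. Put $C_i(z)=U_i(z)/\sum_au_{ia}\in[0,1]$ and $\eta(u)=\min_z\max\{C_1(z),C_2(z)\}$. The function $\eta$ is continuous, and equal division shows that $\eta\le\frac12$.

Suppose some allocation had $C_1<\eta$ and $C_2\le\eta$. Then $\eta>0$, and moving a small fraction of the bundle of agent $2$ to agent $1$ would bring both numbers below $\eta$, which is impossible. The same holds with the agents interchanged. So every minimizer has $C_1=C_2=\eta$ and is efficient. It is envy-free, because each agent bears at most half of her total cost.
\end{proof}

We close by showing where the uniqueness argument fails with a fourth agent.

\begin{example}\label{ex:four}
Four agents with equal entitlements share two chores. Their costs are
\[
-u_1=(\tfrac18,1),\qquad -u_2=(\tfrac15,1),\qquad -u_3=(1,\tfrac15),\qquad -u_4=(1,\tfrac18).
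\]

\begin{claim}\label{claim:ex2}
There are auction equilibria with weights $\lambda=(1,1,5,8)$ and $\lambda'=(8,5,1,1)$. The cost to agent $2$ is $\frac3{10}$ at the first and $\frac3{50}$ at the second.
\end{claim}

Claim \ref{claim:ex2} is verified in Appendix \ref{app:examples}. The ratios $\lambda'_i/\lambda_i$ are $(8,5,\frac15,\frac18)$. However we rescale $\lambda'$, either two weights rise or two weights fall. So Claim \ref{claim:mono} cannot be applied to agents $1$ and $4$ at the same scale.
\end{example}

\section{Concluding Remarks and Future Work}\label{sec:conclude}
We have determined the numbers of agents for which bads can be divided efficiently, without envy, and continuously:
\begin{enumerate}
\item Pricing each bad at the best rival bid preserves envy-freeness, and makes an agent's account monotone in the weights;
\item With three agents, this monotonicity yields a unique and continuous utility profile, for costly bads and for all mixed problems in $\cU$;
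\item A fourth agent, or a single harmless bad, rules out every continuous selection from the efficient and envy-free profiles.
\end{enumerate}

Several questions remain:
\begin{enumerate}
\item Our proof uses additivity throughout. We do not know whether three agents with general convex preferences admit an efficient, envy-free and continuous rule;
\item With four or more agents, a continuous efficient rule must sometimes create envy. It would be useful to know the smallest worst-case envy that such a rule can guarantee;
\item The competitive rule has several axiomatic characterizations. We do not know of one for the rule of Theorem \ref{thm:main}.
\end{enumerate}

\appendix

\section{Bounding the Weights}\label{app:bound}
This appendix proves Lemma \ref{lem:bound}, which completes the proofs of Theorems \ref{thm:exist} and \ref{thm:main}. Recall from \eqref{eq:K} that $K\delta=4mM/\tau>M$, and that $\tau\le\theta_i\le1$ for all $i$. By the choice of $\delta$, each agent $i$ either has $u_{ia}\ge\delta$ for some $a$, or has $u_{ia}\le-\delta$ for all $a$.

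\begin{proof}[Proof of Lemma \ref{lem:bound}]
We begin with an upper bound for an agent of low weight.

\begin{claim}\label{claim:low}
If $\lambda_i\ge K\lambda_k$, then $g_k(\lambda)=0$ and $W_k\le mM\lambda_k/\tau$.
\end{claim}
\begin{proof}
Choose $a$ with $|u_{ia}|\ge\delta$. Then $\lambda_i|u_{ia}|\ge K\delta\lambda_k>M\lambda_k\ge-\lambda_ku_{ka}$, so $g_k(\lambda)=0$. Every price of agent $k$ is at most $M\lambda_k$, so $V_k\le mM\lambda_k$.
\end{proof}

Label the agents so that $\lambda_1\ge\lambda_2\ge\lambda_3$. Since $\lambda_1\ge K^2\lambda_3$, at least one of the following two cases applies.

\medskip
\noindent\emph{Case 1: $\lambda_1\ge K\lambda_2$.} We show that $W_1>W_2$. Every price of agent $1$ is at least $-M\lambda_2$.
\begin{itemize}
\item If $u_{1a}\ge\delta$ for some $a$, then her bid for $a$ exceeds $M\lambda_2$. She receives all of $a$, at a price of at least $\delta\lambda_1-M\lambda_2$;
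\item Otherwise $u_{1a}\le-\delta$ for all $a$. Then $g_1(\lambda)\ge\delta\lambda_1-M\lambda_2>0$, and she receives nothing.
\end{itemize}
In both situations,
\[
V_1\ \ge\ \delta\lambda_1-mM\lambda_2\ \ge\ \Big(\frac4\tau-1\Big)mM\lambda_2\ \ge\ \frac{3mM\lambda_2}{\tau}.
\]
As $V_1>0$, we have $W_1\ge V_1$. Claim \ref{claim:low} now gives $W_1>W_2$.

\medskip
\noindent\emph{Case 2: $\lambda_2\ge K\lambda_3$.} We show that $W_1>W_3$ or $W_2>W_3$. For $i\in\{1,2\}$ and every item $a$, we have $\pi_{ia}(\lambda)\ge\lambda_iu_{ia}^{+}-M\lambda_3$.
\begin{itemize}
\item Suppose $u_{ia}\ge\delta$ for some $i\in\{1,2\}$ and some $a$. The highest bid for $a$ is at least $K\delta\lambda_3>M\lambda_3$, so all of $a$ goes to agents $1$ and $2$. Together they hold at most one unit of each item, so
\[
V_1+V_2\ \ge\ K\delta\lambda_3-mM\lambda_3\ \ge\ \frac{3mM\lambda_3}{\tau}.
\]
One of them therefore has $W_j\ge V_j\ge 3mM\lambda_3/(2\tau)$, which exceeds $W_3$ by Claim \ref{claim:low};
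\item Otherwise, all bids of agents $1$ and $2$ are at most $-K\delta\lambda_3<-M\lambda_3$. So agent $3$ receives every item, at a price of at most $M\lambda_3-K\delta\lambda_3<0$. By Claim \ref{claim:low}, her credit is zero. Hence $W_3<0\le g_1(\lambda)/\theta_1=W_1$.
\end{itemize}

In each case, we have found an agent whose weight exceeds $\lambda_3$ and whose normalized account is not minimal.
\end{proof}

\section{Detailed Analysis of Examples}\label{app:examples}

\subsection{Detailed Analysis of Example \ref{ex:three}}
An allocation of bads is competitive if, at some positive wages $(p_a,p_b)$, every agent earns $(p_a+p_b)/3$ and performs only chores that minimize her cost per unit of wage.

\begin{proof}[Proof of Claim \ref{claim:ex1}]
At $z$, agent $1$ performs both chores, so competitive wages would have to be proportional to $(\frac18,1)$. At those wages she earns $\frac7{24}$, while the others earn $\frac5{12}$. So $z$ is not competitive.

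Each row of the following table satisfies the competitive conditions.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|ccc|c}
\text{wages}&\text{earnings}&z_1&z_2&z_3&\text{cost to agent }2\\\hline
(\frac18,1)&\frac38&(1,\frac14)&(0,\frac38)&(0,\frac38)&\frac38\\
(2,1)&1&(\frac12,0)&(\frac12,0)&(0,1)&\frac18\\
(4,1)&\frac53&(\frac5{12},0)&(\frac5{12},0)&(\frac16,1)&\frac5{48}
\end{array}
\]
The problem lies in $\cR$. By Lemma \ref{lem:gap}, the cost to agent $2$ at an efficient and envy-free allocation is either above $\frac13$ or at most $\frac14$. The table shows that both possibilities occur, so the set of such utility profiles is disconnected.
\end{proof}

\subsection{Detailed Analysis of Example \ref{ex:four}}
\begin{proof}[Proof of Claim \ref{claim:ex2}]
At $\lambda=(1,1,5,8)$, every agent bids $-1$ for chore $b$, so all credits vanish. The bids for chore $a$ are $-\frac18$, $-\frac15$, $-5$ and $-8$. So agent $1$ wins $a$ at the price $-\frac15$. The allocation with $z_1=(1,\frac1{10})$ and $z_2=z_3=z_4=(0,\frac3{10})$ is supported by $\lambda$, and every account equals $-\frac3{10}$. The cost to agent $2$ is $\frac3{10}$.

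Interchanging the chores and reversing the order of the agents leaves the problem unchanged. This gives an equilibrium at $\lambda'=(8,5,1,1)$ with $z'_4=(\frac1{10},1)$ and $z'_1=z'_2=z'_3=(\frac3{10},0)$. The cost to agent $2$ is then $\frac15\cdot\frac3{10}=\frac3{50}$.
\end{proof}

\end{document}
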